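\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bv}{{\bf v}}
\newcommand{\vreg}{\operatorname{reg}_{\bf v}}
\newcommand{\vregnum}{\operatorname{reg-num}_{\bf v}}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\topdeg}{end}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Multigraded regularity: syzygy bounds by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated graded module over a positively $\ZZ^r$-graded polynomial ring $k[x_1,\ldots,x_n]$. Sidman, Van Tuyl, and Wang bounded the degrees of the minimal syzygies of $M$ by means of the local cohomology of a $\ZZ$-graded coarsening. We give a short proof of their theorem. It is a single induction, in which $M$ is replaced by the cokernel of $M\to M_{x_1}\oplus\cdots\oplus M_{x_n}$. It uses no almost regular elements, spectral sequences, duality, or Tate resolutions.
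\end{abstract}

\maketitle

\section{Introduction}

Let $S=k[x_1,\ldots,x_n]$ be a polynomial ring over a field, let $\mm=\langle x_1,\ldots,x_n\rangle$, and let $M$ be a finitely generated graded $S$-module. When the variables have degree one, local cohomology controls the resolution of $M$: if $H^j_\mm(M)$ vanishes above degree $b-j$ for every $j$, then the $i$th syzygies of $M$ are generated in degrees at most $b+i$ (see \cite{EG}).

Sidman, Van Tuyl, and Wang \cite{SVW} extended this to positive $\ZZ^r$-gradings. Taking dot products with a suitable vector $\bv$ gives the variables positive integer degrees $d_1,\ldots,d_n$, and the local cohomology of $M$ then determines a number $\vregnum(M)$. Their main theorem \cite[Theorem 3.7]{SVW} says that, in this coarser grading, a minimal $i$th syzygy $F$ of $M$ satisfies
\begin{equation}\label{eq: svw}
\deg F\leq \vregnum(M)+is_\bv+c_\bv-1,
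\end{equation}
where $c_\bv=\lcm(d_1,\ldots,d_n)$ and $s_\bv=\max\{nc_\bv-\sum d_l,\ c_\bv\}$. This confines the multidegree of $F$ to an explicit finite set \cite[Corollary 3.11]{SVW}.

Our aim is to deduce \eqref{eq: svw} directly from the Koszul resolution of $k$ and long exact sequences. We first recall what the existing arguments require.

The proof in \cite{SVW} builds the resolution one step at a time. Each step calls on a theorem of Maclagan and Smith \cite[Theorem 5.4]{MS} about degrees of generators, which rests in turn on an induction on dimension using almost regular elements of degree $c_\bv$. Following Benson \cite{B}, Dalzotto and Sbarra \cite[Theorem 3.5]{DS} used a similar double induction to compute the last row of a weighted Betti table; see also Symonds \cite[Proposition 1.2]{Sy}. The bound supplied by that formula can be weaker than \eqref{eq: svw} (cf.\ Example \ref{ex: field}).

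Botbol and Chardin \cite[Theorems 3.4 and 3.7, Corollary 3.8]{BC} gave the simplest earlier proof that we know. They form the \v Cech--Koszul double complex of $M$, show that one of its two spectral sequences degenerates, and compare it with the other. Their conclusion is sharper than \eqref{eq: svw}. Brown and Erman \cite[Theorem 1.6]{BE} later obtained bounds for weighted gradings from the multigraded BGG correspondence and Tate resolutions.

Our starting point is that there is no need to look for an almost regular element, because the variables are always almost regular \emph{jointly}: the kernel of
\[M\longrightarrow M_{x_1}\oplus\cdots\oplus M_{x_n}\]
is exactly $H^0_\mm(M)$. Both $H^*_\mm(-)$ and $\tor_*(-,k)$ vanish on the target. Hence the cokernel $M'$ carries the higher local cohomology of $M$, one step lower, and a minimal $i$th syzygy of $M$ either comes from $H^0_\mm(M)$ or is detected by $\tor_{i+1}(M',k)$. Since $\tor_{n+1}(-,k)=0$, we may induct downward on $i$. The module $M'$ is seldom finitely generated, but the induction never asks it to be.

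\begin{ex}
Take $M=S=k[x]$ with $\deg(x)=d$. Then $M'=k[x,x^{-1}]/k[x]=H^1_\mm(M)$, which ends in degree $-d$. The generator $1$ of $M$ reappears as the class of $x^{-1}$ in $\tor_1(M',k)=(0:_{M'}x)(-d)$, where it has degree $-d+d=0$.
\end{ex}

The map above is the first differential of the \v Cech complex, and dimension shifting is a standard device. The closest precedent we know for the shape of our argument is the regularity bound of Li and Ramos for $\mathrm{FI}_G$-modules \cite[\S 5]{LR}. They too remove the torsion submodule, embed the quotient in an acyclic module, and apply induction to the cokernel. Aghapournahr, Taherizadeh, and Vahidi \cite[\S 2]{ATV} also remark that induction could replace the spectral sequences in their comparison of Ext with local cohomology. Our contribution is only the proof, as every bound below can also be obtained by the method of \cite{BC}.

Notation and two textbook facts are collected in \S 2, and the proof is in \S 3. The last two sections are not needed for it: \S 4 shows that the same lemma yields finer bounds from \cite{BC} and \cite{BE}, and \S 5 compares the bounds in examples.

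\section{Preliminaries}

We fix the gradings in \S 2.1 and state the homological facts that we use in \S 2.2. General references are \cite{BS} and \cite[Chapters 8 and 13]{MiS}.

\subsection{Multigradings and their coarsenings}
Let $k$ be any field. Grade $S$ by $\deg(x_l)=\ba_l\in\ZZ^r$, and put $Q=\NN\ba_1+\cdots+\NN\ba_n$. For $I\subseteq\{1,\ldots,n\}$ write $\ba_I=\sum_{l\in I}\ba_l$. We fix a \emph{positive coarsening vector}, that is, a vector $\bv\in\ZZ^r$ with $d_l:=\ba_l\cdot\bv>0$ for all $l$. We abbreviate $c_\bv=\lcm(d_1,\ldots,d_n)$ to $c$. All that we use about $c$ is that $d_l\leq c$ for every $l$.

Modules are $\ZZ^r$-graded and maps preserve degrees. \emph{A module is not assumed to be finitely generated unless we say so.} The coarsening $N^{[\bv]}$ of a module $N$ is the $\ZZ$-graded module whose piece of degree $q$ is $\bigoplus_{\ba\cdot\bv=q}N_\ba$. With the convention $\sup\emptyset=-\infty$, set
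\[\topdeg(N)=\sup\{\ba\cdot\bv\mid N_\ba\neq0\},\]
\[a^j(N)=\topdeg H^j_\mm(N),\qquad t_i(N)=\topdeg\tor_i(N,k).\]

If $M$ is finitely generated, its minimal free resolution ${\bf F}_\bullet$ is also a minimal free resolution of $M^{[\bv]}$, and $F_i\otimes_Sk=\tor_i(M,k)$. So $t_i(M)$ is the largest degree of a minimal generator of the $i$th syzygy module of $M^{[\bv]}$.

\subsection{Tor and local cohomology}
The functors $\tor_i(-,k)$ and $H^j_\mm(-)$ are $S$-linear, commute with coarsening, and have degree-preserving long exact sequences. The following hold for every module $N$.

\begin{enumerate}
\item[(K)] Since the Koszul complex resolves $k$, the module $\tor_i(N,k)$ is a subquotient of $\bigoplus_{|I|=i}N(-\ba_I)$. In particular it is zero for $i>n$, and
\[t_i(N)\leq\topdeg(N)+ic.\]
\item[(L)] Each $H^j_\mm(N)$ is $\mm$-torsion, meaning that each of its elements is killed by a power of $\mm$. If $N$ itself is $\mm$-torsion, then $H^j_\mm(N)=0$ for $j>0$ \cite[\S 2.1]{BS}.
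\end{enumerate}

\section{Regularity and syzygies of coarsened modules}

In this section $M$ denotes a finitely generated $\ZZ^r$-graded $S$-module.

\subsection{The regularity number}
The following definition is from \cite[\S 3]{SVW}, where it is derived from \cite[Definition 4.1]{MS}.

\begin{defin}
Let $\vreg(M)$ be the set of integers $q$ such that
\[H^j_\mm(M^{[\bv]})_{q+(1-j+u)c}=0\quad\text{for all } j,u\in\NN.\]
The \emph{regularity number} of $M$ is
\[\vregnum(M)=\inf\{p\in\ZZ\mid q\in\vreg(M)\text{ for all }q\geq p\}.\]
\end{defin}

Taking $u=0$ in the definition shows that every integer $p\geq\vregnum(M)$ satisfies
\begin{equation}\label{eq: ends}
a^j(M)\leq(p+c-1)-jc\quad\text{for all }j\geq0.
\end{equation}

\subsection{Bounding the syzygies}
We prove \eqref{eq: svw} in the following form.

\begin{thm}\label{thm: main}
For all $i\geq 0$, every minimal generator $F$ of the $i$th syzygy module of $M^{[\bv]}$ satisfies
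\[\deg F\leq\vregnum(M)+ic_\bv+c_\bv-1.\]
\end{thm}

\begin{rmk}
This implies \eqref{eq: svw}, because $c_\bv\leq s_\bv$ by definition.
\end{rmk}

One lemma is needed.

\begin{lem}\label{lem: shift}
Let $N$ be any module, and let $N'$ be the cokernel of the natural map $N\to L:=N_{x_1}\oplus\cdots\oplus N_{x_n}$. Then, for all $i,j\geq0$,
\begin{enumerate}
\item[(a)] $H^j_\mm(N')\cong H^{j+1}_\mm(N)$, and
\item[(b)] there is an exact sequence
\[\tor_i(H^0_\mm(N),k)\longrightarrow\tor_i(N,k)\longrightarrow\tor_{i+1}(N',k).\]
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by $x_l$ is bijective on $N_{x_l}$, hence also on $H^j_\mm(N_{x_l})$ and on $\tor_i(N_{x_l},k)$. These two modules are $\mm$-torsion, so they are zero. Thus $H^j_\mm(L)=0$ and $\tor_i(L,k)=0$ for all $i$ and $j$.

The kernel of $N\to L$ consists of the elements killed by a power of each variable, so it is $T:=H^0_\mm(N)$. The long exact sequences of $0\to N/T\to L\to N'\to0$ therefore give
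\[H^j_\mm(N')\cong H^{j+1}_\mm(N/T)\qquad\text{and}\qquad\tor_{i+1}(N',k)\cong\tor_i(N/T,k).\]
Now use $0\to T\to N\to N/T\to0$. By (L), its local cohomology sequence gives $H^{j+1}_\mm(N)\cong H^{j+1}_\mm(N/T)$, which proves (a). Its Tor sequence gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We show by descending induction on $i\geq 0$ that, for every module $N$ and every integer $b$,
\[a^j(N)\leq b-jc\ \text{ for all }j\geq0\quad\Longrightarrow\quad t_i(N)\leq b+ic.\]
For $i>n$ this holds by (K). Assume it for $i+1$, and let $N$ and $b$ satisfy the hypothesis. By Lemma \ref{lem: shift}(a), $N'$ satisfies the hypothesis with $b-c$ in place of $b$, so
\[t_{i+1}(N')\leq(b-c)+(i+1)c=b+ic.\]
By (K), we also have $t_i(H^0_\mm(N))\leq a^0(N)+ic\leq b+ic$. Lemma \ref{lem: shift}(b) now gives $t_i(N)\leq b+ic$, which completes the induction.

By \eqref{eq: ends}, we may take $N=M$ and $b=p+c-1$ for any integer $p\geq\vregnum(M)$. The theorem follows.
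\end{proof}

\begin{cor}[{\cite[Corollary 3.11]{SVW}}]\label{cor: finite}
Suppose that the degrees of the nonzero homogeneous elements of $M$ lie in $U=(\bb_1+Q)\cup\cdots\cup(\bb_m+Q)$. If ${\bf F}_\bullet$ is the minimal $\ZZ^r$-graded free resolution of $M$, then the multidegrees of the minimal generators of $F_i$ belong to
\[\mathcal{D}_{i,\bv}(M)=\{\ba\in U\mid \ba\cdot\bv\leq\vregnum(M)+is_\bv+c_\bv-1\},\]
and this set is finite.
\end{cor}

\begin{proof}
By (K), each degree of $\tor_i(M,k)$ lies in some $U+\ba_I\subseteq U$. It satisfies the inequality by Theorem \ref{thm: main}.

For finiteness, recall that $H^j_\mm(S)=0$ for $j\neq n$ and that $H^n_\mm(S)$ is spanned by the Laurent monomials with all exponents negative. The long exact sequences along ${\bf F}_\bullet$ then show that $a^j(M)<\infty$ for all $j$ and that $H^j_\mm(M)=0$ for $j>n$. So $\vregnum(M)<\infty$. As every $d_l$ is positive, $U$ has only finitely many elements $\ba$ with $\ba\cdot\bv$ below a given bound.
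\end{proof}

\section{Connections with other bounds}

Here we check that no precision is lost by avoiding the heavier tools. We keep $M$ finitely generated, and for $0\leq i\leq n$ we write $w^i$ for the sum of the $i$ largest of $d_1,\ldots,d_n$.

\subsection{Supports of local cohomology}
The next statement contains \cite[Corollary 3.8]{BC} for the ideal $\mm$ and finitely generated modules over $S$. It can also be read from the spectral sequence in \cite[Lemma 2.1]{DV}.

\begin{thm}\label{thm: fine}
For $0\leq i\leq n$ and $\ba\in\ZZ^r$,
\[\dim_k\tor_i(M,k)_\ba\leq\sum_{j=0}^{n-i}\ \sum_{|I|=i+j}\dim_kH^j_\mm(M)_{\ba-\ba_I}.\]
\end{thm}

\begin{proof}
Put $M^{(0)}=M$ and $M^{(j+1)}=(M^{(j)})'$. Lemma \ref{lem: shift}(a) gives $H^0_\mm(M^{(j)})\cong H^j_\mm(M)$. So by Lemma \ref{lem: shift}(b) and (K),
\begin{align*}
\dim_k\tor_{i+j}(M^{(j)},k)_\ba\leq{}&\sum_{|I|=i+j}\dim_kH^j_\mm(M)_{\ba-\ba_I}\\
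&+\dim_k\tor_{i+j+1}(M^{(j+1)},k)_\ba.
\end{align*}
Chain these inequalities for $j=0,\ldots,n-i$. The final Tor module is zero.
\end{proof}

\begin{cor}\label{cor: sharp}
For $0\leq i\leq n$,
\[t_i(M)\leq\max_{0\leq j\leq n-i}\{a^j(M)+w^{i+j}\}\leq\vregnum(M)+w^i+c_\bv-1.\]
\end{cor}

\begin{proof}
The first inequality follows from Theorem \ref{thm: fine}. The second follows from \eqref{eq: ends} and $w^{i+j}\leq w^i+jc$.
\end{proof}

\subsection{Koszul regularity}
Suppose that $M\neq0$ has depth $e\geq1$, so that $H^j_\mm(M)=0$ for $j<e$. In the language of \cite{BE}, $M^{[\bv]}$ is \emph{Koszul $p$-regular} if $a^j(M)<p-w^{j-1}$ for $e\leq j\leq n$. For $1\leq j\leq n-i$, the difference $w^{i+j}-w^{j-1}$ is the sum of the $j$th through $(i+j)$th largest of the $d_l$, so it does not increase with $j$. For such a module Corollary \ref{cor: sharp} therefore gives
\[t_i(M)<p+w^{i+e}-w^{e-1}\qquad(0\leq i\leq n-e).\]
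This is \cite[Theorem 1.6]{BE} for modules of positive depth.

\section{Examples}

Two modules with known resolutions show how the bounds compare.

\subsection{The residue field}

\begin{ex}\label{ex: field}
Let $M=k$. Its only local cohomology is $H^0_\mm(k)=k$, so $\vregnum(k)=1-c$. The Koszul complex gives $t_i(k)=w^i$. Hence both inequalities of Corollary \ref{cor: sharp} are equalities, for every $\bv$ and every $0\leq i\leq n$. So $w^i$ is the least number that can replace $is_\bv$ in \eqref{eq: svw}. By contrast, the formula
\[\max_i\{t_i(M)-i\}=\max_j\{a^j(M)+j\}+\sum_l(d_l-1)\]
of \cite{DS,Sy} bounds $t_0(k)$ by $\sum(d_l-1)$, whereas \eqref{eq: svw} bounds it by $0$.
\end{ex}

\subsection{A Hirzebruch surface}

\begin{ex}
We revisit the last example of \cite{SVW}. Fix $h\geq1$, give $x_1,\ldots,x_4$ the degrees $(1,0)$, $(-h,1)$, $(1,0)$, $(0,1)$, and let $M=S/\langle x_1x_2,x_3x_4\rangle$. For $\bv=(1,h+1)$ the $d_l$ are $1,1,1,h+1$, so $c_\bv=h+1$ and $s_\bv=3h$. The ring $M^{[\bv]}$ is a two-dimensional complete intersection cut out in degrees $2$ and $h+2$. Its only local cohomology is $H^2_\mm(M)$, with $a^2(M)=(h+4)-\sum d_l=0$. Thus $\vregnum(M)=h+2$.

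For $i=2$, the bound \eqref{eq: svw} is $8h+2$, Theorem \ref{thm: main} gives $4h+4$, and the first inequality of Corollary \ref{cor: sharp} gives $h+4$. The last number is the degree of the Koszul relation between $x_1x_2$ and $x_3x_4$, so it is exact.
\end{ex}

\begin{thebibliography}{SVW}

\bibitem[ATV]{ATV} M. Aghapournahr, A. J. Taherizadeh, and A. Vahidi, \emph{Extension functors of local cohomology modules}, arXiv:0903.2093.

\bibitem[B]{B} D. Benson, \emph{Dickson invariants, regularity and computation in group cohomology}, Illinois J. Math. \textbf{48} (2004), 171--197.

\bibitem[BC]{BC} N. Botbol and M. Chardin, \emph{Castelnuovo Mumford regularity with respect to multigraded ideals}, J. Algebra \textbf{474} (2017), 361--392. Numbering as in arXiv:1107.2494.

\bibitem[BS]{BS} M. P. Brodmann and R. Y. Sharp, \emph{Local cohomology: an algebraic introduction with geometric applications}, 2nd ed., Cambridge University Press, 2013.

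\bibitem[BE]{BE} M. K. Brown and D. Erman, \emph{Positivity and nonstandard graded Betti numbers}, Bull. Lond. Math. Soc. \textbf{56} (2024). Numbering as in arXiv:2302.07403.

\bibitem[DS]{DS} G. Dalzotto and E. Sbarra, \emph{On non-standard graded algebras}, arXiv:math/0506333.

\bibitem[DV]{DV} M. T. Dibaei and A. Vahidi, \emph{Torsion functors of local cohomology modules}, arXiv:1010.2903.

\bibitem[EG]{EG} D. Eisenbud and S. Goto, \emph{Linear free resolutions and minimal multiplicity}, J. Algebra \textbf{88} (1984), 89--133.

\bibitem[LR]{LR} L. Li and E. Ramos, \emph{Depth and the local cohomology of $\mathrm{FI}_G$-modules}, Adv. Math. \textbf{329} (2018), 704--741; arXiv:1602.04405.

\bibitem[MS]{MS} D. Maclagan and G. G. Smith, \emph{Multigraded Castelnuovo--Mumford regularity}, J. Reine Angew. Math. \textbf{571} (2004), 179--212.

\bibitem[MiS]{MiS} E. Miller and B. Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

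\bibitem[SVW]{SVW} J. Sidman, A. Van Tuyl, and H. Wang, \emph{Multigraded regularity: coarsenings and resolutions}, J. Algebra \textbf{301} (2006), 703--727. Numbering as in arXiv:math/0505421.

\bibitem[Sy]{Sy} P. Symonds, \emph{On the Castelnuovo--Mumford regularity of rings of polynomial invariants}, Ann. of Math. (2) \textbf{174} (2011), 499--517.

\end{thebibliography}

\end{document}
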